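# A short proof of the Li–Petersen extension of Tachibana's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Petersen proved that a closed Einstein $n$-manifold with $\frac{2(n-1)}3$-nonnegative curvature operator is locally symmetric, together with Kähler and quaternionic-Kähler analogues. We give a short proof of all three theorems with the same constants. The main estimate follows from a scalar inequality and one symmetrization of a double sum. The three geometries enter the computation only through their Killing forms.

## 1. The theorem and earlier work

For a self-adjoint operator $A$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and a real number $1\le k<N$, put
$$\Sigma_k(A)=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.$$
The operator is *$k$-nonnegative* if $\Sigma_k(A)\ge0$.

We consider three classes of Einstein manifolds. In each, the holonomy algebra is contained in an orthogonal sum $\mathfrak h=\mathfrak g\oplus\mathfrak z$ of commuting subalgebras.

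| Geometry | Real dimension | $\mathfrak g$ | $\mathfrak z$ | $\kappa$ |
|---|---|---|---|---|
| Einstein | $n\ge4$ | $\mathfrak{so}(n)$ | $0$ | $n-1$ |
| Kähler–Einstein | $2n\ge4$ | $\mathfrak{su}(n)$ | $\mathfrak u(1)$ | $n+1$ |
| Quaternionic-Kähler | $4n\ge8$ | $\mathfrak{sp}(n)$ | $\mathfrak{sp}(1)$ | $n+2$ |

**Theorem** (Li–Petersen [LP, Theorems 1.1–1.3]). *Let $M$ be a closed connected manifold in one of these classes, with curvature operator $R$. If $R|_{\mathfrak g}$ is $\frac{2\kappa}3$-nonnegative at every point, then $M$ is locally symmetric.*

Tachibana [T] proved local symmetry when $R\ge0$. Petersen and Wink [PW1, PW2, PW3] weakened this to $k$-nonnegativity with $k$ about $n/2$ in the three geometries. Li and Petersen reached $2\kappa/3$ and showed that this threshold is optimal for pointwise nonnegativity of the Bochner term. Theirs is the only earlier proof of the theorem that I know.

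### What is new

The contribution is the proof. We follow [LP] in applying the Bochner formula, bounding Lie brackets, and distinguishing positive from negative eigenvalues. We reach the same pointwise inequality, without assuming any result of [LP]. There are three simplifications.

1. **The main estimate (Lemma 2).** In [LP] this takes a rank argument for off-diagonal blocks of $\operatorname{ad}$, row and cut estimates with two case distinctions, and a telescoping sum over cuts. A summation-by-parts lemma is then needed to apply it. We remove all of these steps. The new idea is to normalize the squared eigenvalues separately for each sign, after which one symmetrization gives the sharp constant.

2. **The bracket bound (Lemma 1).** In [LP] one classifies intersecting families of pairs into stars and triangles, and finds a sum-of-squares identity for each. Here it is enough to bound the row sums of a Gram matrix.

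3. **The total action (Lemma 3).** In [LP] the real and Kähler cases are quoted from two earlier papers. The quaternionic case uses irreducibility of an $\operatorname{Sp}(n)$-module and a computation on a model tensor. Here one application of the Bianchi identity covers all three.

We do not revisit the sharpness examples of [LP] or its appendices on harmonic curvature.

## 2. Conventions and standard facts

Let $V$ be a Euclidean space. Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge v)y=\langle u,y\rangle v-\langle v,y\rangle u$. Then
$$\langle L,X\rangle=-\tfrac12\operatorname{tr}_V(LX),\qquad \langle L,u\wedge v\rangle=\langle Lu,v\rangle .$$
The map $\operatorname{ad}_L=[L,\cdot\,]$ is skew-adjoint and sends $u\wedge v$ to $Lu\wedge v+u\wedge Lv$. For a self-adjoint operator $T$ on $\Lambda^2V$, write $L\cdot T=[\operatorname{ad}_L,T]$. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm, and $s_+=\max(s,0)$.

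We use three classical facts, none of which involves a curvature inequality.

**(A) The Bochner formula** ([P, Theorem 9.4.2]; [PW3, Proposition 1.4 and Corollary 1.5]). On a closed Einstein manifold,
$$\int_M\Big(\|\nabla R\|^2+\tfrac12Q\Big)=0,\qquad Q=\sum_\alpha\langle R\xi_\alpha,\xi_\alpha\rangle\,\|\xi_\alpha\cdot R\|^2,$$
where $(\xi_\alpha)$ is any orthonormal eigenbasis of $R$ on $\Lambda^2T_pM$.

**(B) The curvature decomposition** ([B, Chapters 1, 2 and 14]; the quaternionic case is due to Alekseevskii, see [S]). In each of the three geometries, $R=\rho R_1+W$ with $\rho$ constant, where:

- $R_1$ is the curvature operator of $S^n$, $\mathbb{CP}^n$ or $\mathbb{HP}^n$, scaled to be the identity on $\mathfrak g$. It vanishes on $\mathfrak h^\perp$, and $L\cdot R_1=0$ for $L\in\mathfrak h$.
- $W$ is self-adjoint, has image in $\mathfrak g$, satisfies the first Bianchi identity, and has zero Ricci contraction.

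**(C) The Killing forms.** The Killing forms of $\mathfrak{so}(n)$, $\mathfrak{su}(n)$ and $\mathfrak{sp}(n)$ are, respectively,
$$(n-2)\operatorname{tr}_{\mathbb R^n}(LX),\qquad 2n\operatorname{tr}_{\mathbb C^n}(LX),\qquad (2n+2)\operatorname{tr}_{\mathbb C^{2n}}(LX).$$
In terms of the real trace, each equals $(\kappa-1)\operatorname{tr}_V(LX)=-2(\kappa-1)\langle L,X\rangle$.

## 3. Three algebraic lemmas

Let $\mathfrak g\subset\mathfrak{so}(V)$ be any Lie subalgebra, and let $W$ be any self-adjoint operator on $\Lambda^2V$ with image in $\mathfrak g$. Choose an orthonormal basis $\eta_1,\dots,\eta_N$ of $\mathfrak g$ with
$$W\eta_i=\mu_i\eta_i,\qquad \mu_1\le\dots\le\mu_N .$$
The structure constants $c_{ijl}=\langle[\eta_i,\eta_j],\eta_l\rangle$ are totally skew. Put
$$b_{ij}=|[\eta_i,\eta_j]|^2=\sum_lc_{ijl}^2,\qquad e_{ij}=(b_{ij}-1)_+,\qquad w_i=\|\eta_i\cdot W\|^2 .$$
The matrices $(b_{ij})$ and $(e_{ij})$ are symmetric with zero diagonal. The operator $\eta_i\cdot W$ vanishes on $\mathfrak g^\perp$, and its matrix entries on $\mathfrak g$ are $c_{ijl}(\mu_j-\mu_l)$. Hence
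$$w_i=\sum_{j,l}c_{ijl}^2(\mu_j-\mu_l)^2. \tag{1}$$

**Lemma 1.** *For all $i,j$ we have $e_{ij}\le1$, and for all $i$ we have $\sum_je_{ij}\le2$.*

*Proof.* Let $\sqrt{-1}\,\theta_p$, $1\le p\le\dim V$, be the eigenvalues of $\eta_i$. The $\theta_p$ are symmetric about $0$. Since $|\eta_i|=1$, the positive ones form a unit vector $\theta^+$. The operator $H=-\operatorname{ad}_{\eta_i}^2$ on $\Lambda^2V$ has eigenvalues $(\theta_p+\theta_q)^2$, $p<q$. As $|\theta_p|\le1$, such an eigenvalue can exceed $1$ only if $\theta_p,\theta_q$ are both positive or both negative.

Let $S$ be the set of pairs $p<q$ with $\theta_p+\theta_q>1$. Let $A$ be the matrix with one row for each pair in $S$, having ones in positions $p,q$ and zeros elsewhere. The Gram matrix $AA^{\mathsf T}$ has diagonal entries $2$ and all other entries $0$ or $1$. Its row sums, and hence its eigenvalues, are at most $|S|+1$. Therefore
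$$\sum_{(p,q)\in S}\big((\theta_p+\theta_q)^2-1\big)=|A\theta^+|^2-|S|\le1 .$$
The summands, each listed twice, are the nonzero eigenvalues of the positive part $E$ of $H-I$. Thus $0\le E\le I$ and $\operatorname{tr}E\le2$. Since $b_{ij}-1=\langle(H-I)\eta_j,\eta_j\rangle$, we have $e_{ij}\le\langle E\eta_j,\eta_j\rangle$, and both claims follow. ∎

**Lemma 2.** *If $a_1\ge\dots\ge a_N\ge0$, then*
$$\sum_ia_iw_i\le6\|W\|^2\sum_ia_i .$$

*Proof.* Let $s^+$ and $s^-$ be the sums of the squares of the positive and of the negative $\mu_j$, so that $s^++s^-=\|W\|^2$. Define
$$x_j=\begin{cases}\mu_j^2/s^+&\text{if }\mu_j>0,\\ \mu_j^2/s^-&\text{if }\mu_j<0,\\ 0&\text{if }\mu_j=0.\end{cases}$$
Then $0\le x_j\le1$ and $\sum_jx_j\le2$. These numbers have two further properties. First,
$$(\mu_j-\mu_l)^2\le\|W\|^2(x_j+x_l). \tag{2}$$
If $\mu_j\mu_l\ge0$, this holds because the left side is at most $\mu_j^2+\mu_l^2$. If $\mu_j>0>\mu_l$, it is the Cauchy–Schwarz inequality for $\mu_j-\mu_l=\sqrt{s^+x_j}+\sqrt{s^-x_l}$. Second,
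$$\sum_{j>i}(x_j-x_i)_+\le1-x_i. \tag{3}$$
Indeed, if $j>i$ and $\mu_j\le0$, then $x_j\le x_i$. So only indices with $\mu_j>0$ contribute, and their $x_j$ add up to at most $1$. If some index contributes, $x_i$ is subtracted at least once. If none does, (3) just says that $x_i\le1$.

By (1) and (2),
$$w_i\le2\|W\|^2\sum_jb_{ij}x_j. \tag{4}$$
Using $b_{ii}=0$, $b_{ij}\le1+e_{ij}$ and $\sum_je_{ij}\le2$, we get
$$\sum_jb_{ij}x_j\le(2-x_i)+\sum_je_{ij}x_j\le2+x_i+\sum_je_{ij}(x_j-x_i). \tag{5}$$
For $i<j$ we have $0\le e_{ij}(a_i-a_j)\le a_i$, because $e_{ij}\le1$. Symmetrizing and then applying (3) gives
$$\sum_{i,j}a_ie_{ij}(x_j-x_i)=\sum_{i<j}e_{ij}(a_i-a_j)(x_j-x_i)\le\sum_ia_i\sum_{j>i}(x_j-x_i)_+\le\sum_ia_i(1-x_i).$$
Multiplying (5) by $a_i$ and summing over $i$ therefore yields
$$\sum_{i,j}a_ib_{ij}x_j\le\sum_ia_i\big((2+x_i)+(1-x_i)\big)=3\sum_ia_i .$$
With (4), this proves the lemma. ∎

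**Lemma 3.** *Suppose that $\mathfrak g$ is one of the three algebras in the table, and that $W$ satisfies the first Bianchi identity and has zero Ricci contraction. Then*
$$\sum_iw_i=4\kappa\|W\|^2 .$$

*Proof.* As a four-tensor,
$$W(u,v,y,z)=\langle W(u\wedge v),y\wedge z\rangle=\sum_l\mu_l\langle\eta_lu,v\rangle\langle\eta_ly,z\rangle .$$
The vanishing of the Ricci contraction says that $\sum_l\mu_l\eta_l^2=0$. For $X=u\wedge v$, the Bianchi identity gives
$$\sum_l\mu_l\langle\eta_lX\eta_l\,y,z\rangle=W(y,u,v,z)+W(v,y,u,z)=-W(u,v,y,z).$$
By linearity, $\sum_l\mu_l\eta_lX\eta_l=-W(X)$ for all $X\in\Lambda^2V$. Consequently
$$\sum_l\mu_l[\eta_l,[\eta_l,X]]=\sum_l\mu_l\big(\eta_l^2X-2\eta_lX\eta_l+X\eta_l^2\big)=2W(X).$$
Taking $X=\eta_j$ and pairing with $\eta_j$, we obtain
$$\sum_lb_{jl}\mu_l=-2\mu_j. \tag{6}$$
By (C), $\sum_lb_{jl}=-\operatorname{tr}_{\mathfrak g}(\operatorname{ad}_{\eta_j}^2)=2(\kappa-1)$. Summing (1) over $i$ now gives
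$$\sum_iw_i=2\sum_{j,l}b_{jl}\mu_j^2-2\sum_{j,l}b_{jl}\mu_j\mu_l=4(\kappa-1)\|W\|^2+4\|W\|^2=4\kappa\|W\|^2. \qquad ∎$$

## 4. Proof of the theorem

Fix $p\in M$, let $V=T_pM$, and write $R=\rho R_1+W$ as in (B). Use the notation of Section 3 for $W$. Then $R\eta_i=\lambda_i\eta_i$, where $\lambda_i=\rho+\mu_i$ is nondecreasing in $i$.

The operator $R$ preserves $\mathfrak g$ and vanishes on $\mathfrak h^\perp$, so it also preserves $\mathfrak z$. Complete the $\eta_i$ to an orthonormal eigenbasis of $R$ by vectors in $\mathfrak z$ and $\mathfrak h^\perp$. For $L\in\mathfrak h$ we have $L\cdot R=L\cdot W$. This vanishes for $L\in\mathfrak z$, since $\mathfrak z$ commutes with $\mathfrak g$. The vectors in $\mathfrak h^\perp$ have eigenvalue zero. Hence the Bochner term in (A) is
$$Q=\sum_{i=1}^N\lambda_iw_i .$$

Let $k=2\kappa/3$, and note that $2\le k<N$ in all three cases. Put
$$t=\lambda_{\lfloor k\rfloor+1},\qquad a_i=(t-\lambda_i)_+ .$$
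The $a_i$ are nonnegative and nonincreasing, and
$$\lambda_i\ge t-a_i,\qquad \sum_ia_i=kt-\Sigma_k(R|_{\mathfrak g}).$$
Since $w_i\ge0$ and $6k=4\kappa$, Lemmas 2 and 3 give
$$Q\ \ge\ t\sum_iw_i-\sum_ia_iw_i\ \ge\ \big(4\kappa t-6kt+6\Sigma_k(R|_{\mathfrak g})\big)\|W\|^2\ =\ 6\,\Sigma_k(R|_{\mathfrak g})\,\|W\|^2. \tag{7}$$
By hypothesis the right side is nonnegative at every point. So (A) forces $\nabla R=0$. ∎

## 5. Remarks and credits

**The strict case.** The proof also shows that $Q\equiv0$. If $\Sigma_k(R|_{\mathfrak g})>0$ at one point, then (7) gives $W=0$ there. Since $R$ and $\rho R_1$ are parallel, $W$ vanishes everywhere. Thus $R=\rho R_1$, and $k\rho=\Sigma_k(R|_{\mathfrak g})>0$. This recovers the additional conclusion of [LP, Lemma 4.5].

**A check of the constants.** The extremal example of [LP] has $\mathfrak g=\mathfrak{su}(2)$, $\kappa=3$ and $\mu=(-1,-1,2)$. Here $c_{123}^2=2$, $\|W\|^2=6$, $x=(\frac12,\frac12,1)$ and $w=(36,36,0)$. Lemma 2 is an equality for $a=(1,0,0)$ and $a=(1,1,0)$, and Lemma 3 reads $72=4\cdot3\cdot6$.

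**Sources of the ideas.**

- Lemma 1 restates the bracket bounds in [LP, Lemmas 3.2 and 3.3]. Bounds of this type appear earlier in work on the DDVV inequality, by Ge–Tang [GT, Lemmas 2.2 and 2.3] and Lu [L] for symmetric matrices, and by Ge [G] for skew-symmetric ones. Estimating an edge Gram matrix by its row sums is the device of Anderson and Morley [AM] for graph Laplacians.
- Lemma 2 is the weighted form of [LP, Proposition 3.1], which is the case $a=(1,\dots,1,0,\dots,0)$.
- Lemma 3 is [LP, Proposition 4.3], whose real and Kähler cases come from [PW1, PW3]. Identity (6) is the Ricci-flat case of an identity of Böhm and Wilking [BW, Lemma 2.1].
- Comparing all eigenvalues with a single threshold $t$, as in Section 4, follows Petersen and Wink [PW1].
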